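\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage{stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\gK}{\mathfrak{K}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\conc}{{}^\frown}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Kripke models in the Medvedev lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

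\begin{abstract}
Kuyper extended Medvedev's calculus of problems to first-order logic, and showed that the theory of a decidable Kripke model without infinite ascending chains is always the theory of a structure in an interval of the hyperdoctrine of mass problems. We give a short proof of this theorem, in which one lemma deals with both implication and the universal quantifier. Kuyper's statement adds that the chain condition can be omitted for sentences without universal quantifiers; we show by a counterexample that it cannot. We also give a short proof of his analogue of Tennenbaum's theorem.
\end{abstract}

\maketitle

\section{Introduction}

Kolmogorov \cite{kolmogorov} proposed to read intuitionistic formulas as problems. Medvedev \cite{medvedev} made this precise by identifying a problem with a set of functions, its solutions, and by comparing problems through Turing functionals. Skvortsova \cite{skvortsova} found a factor of the resulting lattice whose theory is intuitionistic propositional logic. Kuyper \cite{kuyper} then added quantifiers, obtaining the \emph{hyperdoctrine of mass problems}, and asked which first-order theories occur in its intervals. His main positive result \cite[Theorem 7.4]{kuyper} is that the theory of every decidable Kripke model without infinite ascending chains does.

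The purpose of this paper is to give a short proof of that theorem. We fix Turing incomparable functions $f_t$, one for each node $t$, and regard a function $x$ as evidence for $t$ if $x \not\leq_T f_t$. To solve the problem attached to a set $U$ of nodes, one gives evidence for a finite set of nodes which either meets $U$ or is not a chain. The main observation is that a solution of an implication can be queried at a node for which we have no evidence, and that it is then itself evidence for all other nodes in its answer. Repeated queries move us upwards in the frame, so they have to stop.

We recall the definitions in section \ref{sec-int} and give the proof in section \ref{sec-main}. It uses nothing beyond these definitions and the existence of an infinite antichain in the Turing degrees. Kuyper's statement has a second sentence, according to which infinite ascending chains may be allowed if one considers only sentences without universal quantifiers. We do not prove this sentence: it is false, as we show in section \ref{sec-chains}. In section \ref{sec-ha} we give a short proof of his main negative result, the analogue of Tennenbaum's theorem \cite[Theorem 6.5]{kuyper}. The last three sections are independent of each other, apart from two remarks.

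The only earlier proof of the representation theorem that we know of is Kuyper's, and ours owes its plan to it. From \cite{kuyper} we take the use of a Turing antichain, the idea that incomparable nodes should yield falsity, the evaluation of functionals on finite strings, and the upward search used there for the universal quantifier. His construction builds on \cite{skvortsova,kuyper-factors}, whose propositional methods have recently been carried over to the Dyment lattice by Ganchev, Shafer, Slaman, Sorbi and Soskova \cite{gssss}. What is different here is the choice of the problems. It removes the unions of cones, the separate case for falsity inside every solution and the case analysis for implication, and it lets one lemma treat implication and the universal quantifier together. Representing a node by the finite chains with that maximum is the familiar nerve construction; see Bezhanishvili, Marra, McNeill and Pedrini \cite{bmmp}.

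We write $\leq$ and $\equiv$ for Medvedev reducibility and equivalence of mass problems, that is, of subsets of $\omega^\omega$. Thus $\C \leq \D$ if some Turing functional maps $\D$ into $\C$. A family of reductions is \emph{uniform} if indices for them can be computed from the parameters. We put $\C \oplus \D = \{f \oplus g \mid f \in \C, g \in \D\}$, similarly for countable joins, and
\[\C \otimes \D = 0\conc\C \cup 1\conc\D, \qquad \C \to \D = \{e \conc f \mid \forall g \in \C\ (\Phi_e(g \oplus f) \in \D)\}.\]
For $r = e \conc f$ we abbreviate $\Phi_e(g \oplus f)$ to $r[g]$. Finite sets are identified with their canonical indices, and IQC is intuitionistic first-order logic. Statements of \cite{kuyper} are numbered as in the arXiv version.

\section{Intervals of the hyperdoctrine of mass problems}\label{sec-int}

We will not need any category theory, so we give the semantics of \cite[section 5]{kuyper} in explicit form. The problem $\A$ below plays the role of falsity, $\B_{-1}$ that of truth, and $\B_a$ is the problem of showing that $a$ exists.

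\begin{defi}
An \emph{interval} is given by mass problems $\A$ and $(\B_a)_{a \geq -1}$ such that $\B_{-1} \leq \B_a \leq \A$ uniformly in $a$, and $\A \not\leq \B_a$ for every $a \geq -1$. For a possibly empty tuple $\vec a = (a_1,\dots,a_n)$ let $\B_{\vec a} = \B_{-1} \oplus \B_{a_1} \oplus \dots \oplus \B_{a_n}$. A \emph{structure} $\gM$ in this interval consists of:
\begin{enumerate}[\rm (i)]
\item a universe $M$, which is $\omega$ or some $\{1,\dots,m\}$;\footnote{Finite powers of these sets are also allowed in \cite{kuyper}. After coding tuples they fit the same description, except perhaps for the condition $\A \not\leq \B_a$, which our arguments about arbitrary structures do not use.}
\item for each function symbol, a computable function $g \colon M^n \to M$ with $\B_{g(\vec a)} \leq \B_{\vec a}$ uniformly in $\vec a$;
\item for each relation symbol $R$, mass problems $\sem{R}_{\vec a}$ with $\B_{\vec a} \leq \sem{R}_{\vec a} \leq \A$ uniformly in $\vec a$.
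\end{enumerate}
\end{defi}

Formulas are interpreted at tuples $\vec a$ from $M$ by the following clauses, all of which respect uniform equivalence:
\begin{align*}
\sem{R(\vec t\,)}_{\vec a} &= \B_{\vec a} \oplus \sem{R}_{\vec t(\vec a)},
& \sem{s = t}_{\vec a} &= \begin{cases} \B_{\vec a} & \text{if } s(\vec a) = t(\vec a)\\ \A & \text{otherwise,}\end{cases}\\
\sem{\top}_{\vec a} &= \B_{\vec a}, & \sem{\bot}_{\vec a} &= \A,\\
\sem{\phi \wedge \psi}_{\vec a} &= \sem{\phi}_{\vec a} \oplus \sem{\psi}_{\vec a},
& \sem{\phi \to \psi}_{\vec a} &= \B_{\vec a} \oplus (\sem{\phi}_{\vec a} \to \sem{\psi}_{\vec a}),\\
\sem{\phi \vee \psi}_{\vec a} &= \sem{\phi}_{\vec a} \otimes \sem{\psi}_{\vec a},
& \sem{\exists y\, \phi}_{\vec a} &= \bigcup_{b \in M} b \conc \sem{\phi}_{\vec a,b},
\end{align*}
\[\sem{\forall y\, \phi}_{\vec a} = \B_{\vec a} \oplus \bigoplus_{b \in M} (\B_{\vec a,b} \to \sem{\phi}_{\vec a,b}).\]
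A sentence $\phi$ \emph{holds} in $\gM$ if $\sem{\phi} \leq \B_{-1}$, and these sentences form the \emph{theory} of $\gM$.

In sections \ref{sec-chains} and \ref{sec-ha} we also use the soundness of this semantics.

\begin{prop}{\rm (Pitts \cite{pitts}, with \cite[Theorem 5.6]{kuyper})}\label{prop-sound}
Uniformly in $\vec a$, we have $\B_{\vec a} \leq \sem{\phi}_{\vec a} \leq \A$ and $\sem{\phi(\vec t\,)}_{\vec a} \equiv \B_{\vec a} \oplus \sem{\phi}_{\vec t(\vec a)}$. If $\phi \vdash \psi$ in {\rm IQC}, then $\sem{\psi}_{\vec a} \leq \sem{\phi}_{\vec a}$ uniformly in $\vec a$.
\end{prop}

This is proved by the usual inductions on formulas and derivations, in which each step is an explicit operation on programs. So, for a fixed structure in a finite language, an index for the last reduction can be computed from the derivation.

Finally, let $\gK$ be a countable Kripke model, with frame $(W,\leq)$, where $W \subseteq \omega$, and with increasing non-empty domains $D_t$. As in the proof of \cite[Theorem 7.4]{kuyper}, the union $M$ of the domains is coded as $\omega$ or as some $\{1,\dots,m\}$, equality is identity, and the function symbols denote functions on $M$ under which every $D_t$ is closed. The model is \emph{decidable} if the frame, the functions, the relation $a \in D_t$ and the relation $t \Vdash \phi(\vec a)$ are computable. Its \emph{theory} is the set of sentences forced at every node.

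\section{Frames without infinite ascending chains}\label{sec-main}

\begin{thm}{\rm (Kuyper \cite[Theorem 7.4]{kuyper})}\label{thm-main}
If $\gK$ is a decidable Kripke model whose frame has no infinite ascending chains, then some structure in some interval has the same theory as $\gK$.
\end{thm}

Fix such a model, and fix pairwise Turing incomparable functions $f_0,f_1,\dots$, which exist by Kleene and Post \cite{kleene-post}. For $x \in \omega^\omega$ let
\[N(x) = \{t \in W \mid x \not\leq_T f_t\}.\]
Note that $x \leq_T y$ implies $N(x) \subseteq N(y)$.

The letters $U,V,Y,Z$ will denote upwards closed subsets of $W$. We say that a finite set $F \subseteq W$ \emph{reaches} $U$ if $F$ meets $U$ or $F$ is not a chain. This property passes to finite supersets of $F$, and a non-empty chain has it if and only if its maximum lies in $U$. Define
\[\alpha(U) = \{F \conc x \mid F \text{ is a finite subset of } N(x) \text{ which reaches } U\}.\]
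Clearly $U \subseteq V$ implies $\alpha(U) \subseteq \alpha(V)$.

\begin{lem}\label{lem-lattice}
We have $\alpha(U) \oplus \alpha(V) \equiv \alpha(U \cap V)$, by reductions which do not depend on $U$ and $V$. For a non-empty, uniformly decidable family $(U_b)$ we have $\bigcup_b b \conc \alpha(U_b) \equiv \alpha(\bigcup_b U_b)$, uniformly in an index for the family.
\end{lem}
\begin{proof}
If $F \conc x \in \alpha(U)$ and $G \conc y \in \alpha(V)$, then $F \cup G$ reaches both $U$ and $V$, and hence $U \cap V$. So $(F \cup G) \conc (x \oplus y) \in \alpha(U \cap V)$. The converse reduction duplicates its input. For the second claim, note that $\alpha(\bigcup_b U_b) = \bigcup_b \alpha(U_b)$, and that given $F \conc x$ in this set we can search for a $b$ such that $F$ reaches $U_b$.
\end{proof}

The next lemma is the only place where the $f_t$ are used.

\begin{lem}\label{lem-query}
From $r \in \alpha(U) \to \alpha(V)$ and $u \in U$ we can uniformly compute a finite set $G$ which reaches $V$ and satisfies $G \setminus \{u\} \subseteq N(r)$. In particular, $\alpha(V) \leq \alpha(U)$ if and only if $U \subseteq V$.
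\end{lem}
\begin{proof}
For every string $\sigma$ and every $v \neq u$ we have $\{u\} \conc \sigma \conc f_v \in \alpha(U)$. So we can search for a string $\sigma$ such that $r[\{u\} \conc \sigma](0)$ converges. Let $G$ be its value. For every $v \neq u$ we then have
\[r[\{u\} \conc \sigma \conc f_v] = G \conc y_v \in \alpha(V) \quad \text{for some } y_v \leq_T r \oplus f_v.\]
Hence $G$ reaches $V$. If $v \in G \setminus \{u\}$, then $y_v \not\leq_T f_v$, and therefore $r \not\leq_T f_v$.

If $\alpha(V) \leq \alpha(U)$, we can take $r$ computable. Then $N(r) = \emptyset$, so $G \subseteq \{u\}$ and $u \in V$. The converse is witnessed by the identity.
\end{proof}

\begin{lem}\label{lem-climb}
Let $Z$, $(U_b)$ and $(V_b)$ be uniformly decidable, and suppose that
\[Y = \{t \in Z \mid \forall b\ \forall u \geq t\ (u \in U_b \Rightarrow u \in V_b)\}\]
is decidable. Then, uniformly in indices for these sets,
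\[\alpha(Z) \oplus \bigoplus_b \big(\alpha(U_b) \to \alpha(V_b)\big) \equiv \alpha(Y).\]
\end{lem}
\begin{proof}
An element of $\alpha(Y)$ lies in $\alpha(Z)$, and by Lemma \ref{lem-lattice} it turns any element of $\alpha(U_b)$ into an element of $\alpha(Y \cap U_b) \subseteq \alpha(V_b)$. This gives one reduction.

For the other, let $p = (F \conc x) \oplus \bigoplus_b r_b$ belong to the left-hand side. We repeatedly enlarge $F$, keeping $F \subseteq N(p)$. As soon as $F$ reaches $Y$, we output $F \conc p$. If $F$ does not reach $Y$, then it is a chain with maximum $t \in Z \setminus Y$, so we can search for $b$ and $u \geq t$ with $u \in U_b \setminus V_b$. Obtain $G$ from $r_b$ and $u$ by Lemma \ref{lem-query}, and replace $F$ by
\[F' = F \cup (G \setminus \{u\}) \subseteq N(p).\]
The set $F' \cup \{u\}$ contains $G$ and so reaches $V_b$. Therefore $F'$ is not a chain with maximum $t$, since otherwise $F' \cup \{u\}$ would be a chain with maximum $u \notin V_b$. Thus either $F'$ is not a chain, in which case it reaches $Y$, or its maximum is strictly above $t$. As there are no infinite ascending chains, the procedure halts.
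\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $Z_{\vec a}$ be the set of nodes whose domain contains all entries of $\vec a$, and let $\|\phi(\vec a)\| = \{t \in Z_{\vec a} \mid t \Vdash \phi(\vec a)\}$. These sets are upwards closed and uniformly decidable. Put
\[\A = \alpha(\emptyset), \qquad \B_{-1} = \alpha(W), \qquad \B_a = \alpha(Z_a), \qquad \sem{R}_{\vec a} = \alpha(\|R(\vec a)\|),\]
with $\B_a = \B_{-1}$ for $a \notin M$, and take the universe and the functions from $\gK$. By Lemma \ref{lem-lattice} we have $\B_{\vec a} \equiv \alpha(Z_{\vec a})$ uniformly. The reductions required of an interval and a structure now follow from the inclusions $Z_a \subseteq W$ and $\|R(\vec a)\| \subseteq Z_{\vec a} \subseteq Z_{g(\vec a)}$. Since $W$ and the $Z_a$ are non-empty, Lemma \ref{lem-query} gives $\A \not\leq \B_a$.

We show by induction on $\phi$ that
\[\sem{\phi}_{\vec a} \equiv \alpha(\|\phi(\vec a)\|) \quad \text{uniformly in } \vec a.\]
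For atomic formulas, $\wedge$, $\vee$ and $\exists$ this follows from the definitions and Lemma \ref{lem-lattice}. The two remaining cases are instances of Lemma \ref{lem-climb} with $Z = Z_{\vec a}$. For $\phi = \psi \to \chi$ use the single pair $U = \|\psi(\vec a)\|$ and $V = \|\chi(\vec a)\|$. For $\phi = \forall y\, \psi$ use $U_b = Z_{\vec a,b}$ and $V_b = \|\psi(\vec a,b)\|$ for $b \in M$. In both cases $Y = \|\phi(\vec a)\|$ by the definition of forcing.

So a sentence $\phi$ holds in our structure if and only if $\alpha(\|\phi\|) \leq \alpha(W)$. By Lemma \ref{lem-query} this means that $\|\phi\| = W$.
\end{proof}

Without function symbols, decidability can be dropped.

\begin{thm}{\rm (Kuyper \cite[Theorem 7.6]{kuyper})}
If $\gK$ is a countable Kripke model for a countable language without function symbols, and its frame has no infinite ascending chains, then some structure in some interval has the same theory as $\gK$.
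\end{thm}
\begin{proof}
Let $\gK$ be decidable relative to $h$. Choose the antichain $f_0,f_1,\dots$ above $h$, and repeat the proof with $\alpha(U) \oplus \{h\}$ in place of $\alpha(U)$. Each reduction now finds $h$ in its input and passes it on. The queries in Lemma \ref{lem-query} also carry $h$, which is harmless because $h \leq_T f_v$.
\end{proof}

\section{Frames with infinite ascending chains}\label{sec-chains}

We used the chain condition only in Lemma \ref{lem-climb}, so it is not needed for sentences built from atomic formulas by $\wedge$, $\vee$ and $\exists$. The second sentence of \cite[Theorem 7.4]{kuyper} asserts that it is not needed for any sentence without $\forall$. In the argument given there for implication, a query which returns an element of $\A$ is taken to finish the computation. However, such an answer may involve the queried node, for which no evidence is at hand, and then one has only gained a step upwards. No other construction can avoid this difficulty.

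\begin{thm}\label{thm-counter}
There is a sentence without universal quantifiers which holds in every structure in every interval, but which fails in a decidable Kripke model.
\end{thm}

The reason is that mass problems admit bar recursion. The next lemma adapts the realisation of the double negation shift due to Spector \cite{spector}, Berardi, Bezem and Coquand \cite{bbc}, and Berger and Oliva \cite{berger-oliva}.

\begin{lem}\label{lem-bar}
Let $\G,\cL,\C_0,\C_1,\Z_n,\T_n$ be mass problems such that, uniformly in $n$:
\begin{enumerate}[\rm (a)]
\item $\T_n \leq \G \oplus (\Z_n \to \T_{n+1})$;
\item $\Z_n \leq \G \oplus \cL$;
\item $\T_n \leq \G \oplus (\cL \to \C_i)$ for $i = 0,1$;
\item $\C_0 \otimes \C_1 \leq \G \oplus \bigoplus_k \Z_k$.
\end{enumerate}
Then $\T_0 \leq \G$.
\end{lem}
\begin{proof}
Let $\Psi$ witness (d). We work uniformly relative to $g \in \G$. Say that a sequence $\vec z = (z_0,\dots,z_{n-1})$ is \emph{secured} if the computation $\Psi(g \oplus \bigoplus_k z_k)(0)$ halts within $n$ steps with a value $i < 2$, without consulting any $z_k$ with $k \geq n$. This is decidable from $g$ and $\vec z$. By the recursion theorem, define a partial functional $J$ as follows.
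\begin{itemize}
\item Suppose $\vec z$ is secured, with value $i$. Consider the map which takes $\ell$, computes $z_n,z_{n+1},\dots$ from $g \oplus \ell$ by (b), and returns $\Psi(g \oplus \bigoplus_k z_k)$ without its first entry. Let $J(\vec z)$ be the result of applying (c) to a code for this map.
\item Otherwise, let $J(\vec z)$ be the result of applying (a) to a code for the map $z \mapsto J(\vec z,z)$.
\end{itemize}
Here a code consists of an index followed by the join of $g$ and $\vec z$.

Call $\vec z \in \Z_0 \times \dots \times \Z_{n-1}$ \emph{bad} if $J(\vec z)$ is not an element of $\T_n$. A secured sequence is not bad, because the map in the first case sends $\cL$ into $\C_i$. By the second case, every bad sequence therefore has a bad extension by one term. If the empty sequence were bad, we would get $z_k \in \Z_k$ for all $k$ with no initial segment secured, although $\Psi(g \oplus \bigoplus_k z_k)(0)$ converges to $0$ or $1$. So $J$ sends the empty sequence to an element of $\T_0$.
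\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-counter}]
The language has a constant $\varepsilon$, unary functions $x \mapsto x0$ and $x \mapsto x1$, a binary function $\sqcap$, unary relations $P,R$ and nullary relations $C_0,C_1,E_0,E_1$. We write $x \preceq y$ for $x \sqcap y = x$, and define
\begin{align*}
\lambda &= \neg \exists y\, R(y), &
\theta(x) &= P(x) \vee (\lambda \to C_0) \vee (\lambda \to C_1),\\
\zeta(x) &= \neg \exists y\, (R(y) \wedge \neg\, x \preceq y), &
\eta(x) &= \textstyle\bigwedge_{i<2} \big((\zeta(xi) \to \theta(xi)) \to \theta(x)\big).
\end{align*}
Let $\psi = \theta(\varepsilon)$, and let $\gamma$ be the conjunction of
\begin{gather}
\lambda \to C_0 \vee C_1, \label{ax1}\\
\psi \to E_0 \vee E_1, \label{ax2}\\
((\lambda \to E_0) \vee (\lambda \to E_1)) \to \psi, \label{ax3}\\
(\exists x\, (\eta(x) \to \psi)) \to \psi, \label{ax4}\\
\neg \exists x \exists y\, (x0 \preceq y \wedge x1 \preceq y). \label{ax5}
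\end{gather}
Our sentence is $\gamma \to \psi$.

First we refute it in a Kripke model. The domain is $2^{<\omega}$ at every node, with $\varepsilon$ the empty string, $xi$ the extension of $x$ by $i$, and $x \sqcap y$ the longest common initial segment. The nodes are the binary strings, ordered by extension, together with three maximal nodes $(\sigma,0),(\sigma,1),(\sigma,2)$ for each string $\sigma$, which lie above $\sigma$ and its initial segments. We let
\begin{itemize}
\item $R(a)$ hold only at $(a,2)$;
\item $C_i$ hold exactly at the nodes $(\sigma,i)$;
\item $P(a)$ hold everywhere except at the strings $\sigma \preceq a$;
\item $E_i$ hold everywhere except at $\varepsilon$ and $(\varepsilon,i)$.
\end{itemize}
Code nodes as pairs of strings. Then the forcing relation for each formula is effectively first-order definable in the binary tree with its two successor functions and $\preceq$. The theory of that structure is decidable by Rabin \cite{rabin}, and each string is definable in it, so our model is decidable.

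The sentence $\lambda$ holds exactly at the nodes $(\sigma,0)$ and $(\sigma,1)$. So no string forces $\lambda \to C_0$ or $\lambda \to C_1$, and $\theta(a)$ holds exactly where $P(a)$ does. In particular, $\psi$ fails at the root and nowhere else. Now \eqref{ax1}, \eqref{ax2}, \eqref{ax3} and \eqref{ax5} are immediate. If a node does not force $\theta(a)$, then it lies below the node $ai$, which forces $\zeta(ai)$ but not $\theta(ai)$. So $\eta(a)$ holds everywhere, which gives \eqref{ax4}. Hence the root refutes $\gamma \to \psi$.

Next, let $\gM$ be any structure in any interval, and put $\G = \sem{\gamma}$ and $\cL = \sem{\lambda}$. We have to show that $\sem{\psi} \leq \G$. List the universe computably as $m_0,m_1,\dots$, with repetitions allowed. Using the functions of $\gM$, define a computable sequence by
\[a_0 = \varepsilon, \qquad a_{n+1} = \begin{cases} a_n1 & \text{if } a_n0 \preceq m_n\\ a_n0 & \text{otherwise.}\end{cases}\]
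Composing the reductions which belong to the function symbols, we get $\B_{a_n} \leq \B_{-1} \leq \G$ uniformly in $n$. So, given a solution of $\G$, we may apply Proposition \ref{prop-sound} at the $a_n$ uniformly in $n$. Put
\[\Z_n = \sem{\zeta}_{a_{n+1}}, \qquad \T_n = \sem{\theta}_{a_n}, \qquad \E_n = \sem{\eta}_{a_n}.\]

We claim that $\cL \leq \G \oplus \bigoplus_n \Z_n$. Given solutions of $\G$, of all $\Z_n$ and of $\sem{\exists y\, R(y)}$, we need to solve $\A$. The last solution provides an $n$ and a solution of $\sem{R}_{m_n}$, and hence one of $\B_{m_n}$. We can then solve $\sem{\neg\, x \preceq y}_{a_{n+1},m_n}$: by \eqref{ax5} if $a_n0 \preceq m_n$, and otherwise because the equation $a_{n+1} \preceq m_n$ is false in $M$. Now the solution of $\Z_n$ yields one of $\A$, as claimed.

Apply Lemma \ref{lem-bar} to $\Z_n$, $\T_n$, $\cL$ and $\sem{C_i}$, with $\G \oplus \bigoplus_n \E_n$ in place of $\G$. Condition (a) is supplied by $\E_n$, (b) by $\lambda \vdash \zeta(x)$, (c) by the definition of $\theta$, and (d) by the claim and \eqref{ax1}. We obtain
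\begin{equation}\label{eq-inner}
\sem{\psi} \leq \G \oplus \bigoplus_n \E_n.
\end{equation}

Now apply Lemma \ref{lem-bar} again, with $\E_n$ for $\Z_n$, with $\sem{\psi}$ for every $\T_n$ and with $\sem{E_i}$ for $\C_i$. Condition (a) follows from \eqref{ax4}. Condition (b) holds because, by \eqref{ax1}, $\lambda$ implies $\theta(x)$ and hence $\eta(x)$. Condition (c) follows from \eqref{ax3}, and (d) from \eqref{eq-inner} and \eqref{ax2}. Thus $\sem{\psi} \leq \G$.
\end{proof}

The counterexample uses function symbols. It therefore does not settle the corresponding second sentence of \cite[Theorem 7.6]{kuyper}, whose proof relies on the same treatment of implication.

\begin{question}
Let $\gK$ be a countable Kripke model for a language without function symbols. Is there a structure in an interval which agrees with $\gK$ on all sentences without universal quantifiers?
\end{question}

\section{Heyting arithmetic}\label{sec-ha}

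We end with the analogue of Tennenbaum's theorem. That such arguments work under realisability goes back at least to McCarty \cite{mccarty}; see also van den Berg and van Oosten \cite{berg-oosten}. As in \cite{kuyper}, the language has a symbol for every primitive recursive function. This lets us replace the coding of inseparable sets by a direct diagonalisation, applied to one element at a time. By $\Sigma^0_1$- and $\Pi^0_1$-sentences we mean those written with $0,S,+,\cdot$.\footnote{Any fixed finite set of further symbols can be admitted by adding their defining equations to $T$. A finite $T$ cannot constrain symbols which it does not mention.}

\begin{thm}{\rm (Kuyper \cite[Theorem 6.5]{kuyper})}
There is a finite set $T$ of theorems of Heyting arithmetic, containing Robinson's $Q$, such that $\bigwedge T \to \chi$ holds in every structure in every interval whenever $\chi$ is a true $\Sigma^0_1$- or $\Pi^0_1$-sentence. In particular, the theory of every interval contains $\bigwedge T \to \mathrm{Con}(\mathrm{PA})$, and so differs from {\rm IQC}.
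\end{thm}
\begin{proof}
Let $H(e,s)$ be $1 + \{e\}(0)$ if this computation halts within $s$ steps, and $0$ otherwise. Let $T$ consist of $Q$, the decidability of equality, the defining equations of $H$ and of its auxiliary functions, and
\begin{equation}\label{ax-stable}
\forall e,s,t\ \big(H(e,s) \neq 0 \wedge H(e,t) \neq H(e,s) \to t \leq s\big).
\end{equation}
All of these are provable in Heyting arithmetic. The usual proof of $\Sigma^0_1$-completeness is intuitionistic, so in IQC the theory $T$ proves all true $\Sigma^0_1$-sentences, as well as all true equations $H(\bar e,\bar n) = \bar k$. By soundness, this settles the $\Sigma^0_1$ case.

Now let $\chi = \forall x\, \delta(x)$ be true, with $\delta$ bounded; several variables are handled by bounding each of them as below. Let $\gM$ be a structure and let $c \in M$. The functions of $\gM$ are computable, so by the recursion theorem we can compute from $c$ an index $e$ with
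\[\{e\}(0) = \begin{cases} 1 & \text{if } H(\bar e,c) = \bar 1 \text{ in } M\\ 0 & \text{otherwise.}\end{cases}\]
Let $n$ be the running time of this computation. Let $\rho(x)$ be $H(\bar e,x) = \bar 1$ in the first case, where $H(e,n) = 2$, and its negation in the second case, where $H(e,n) = 1$. In both cases $T$ and $\rho(x)$ prove $H(\bar e,\bar n) \neq 0$ and $H(\bar e,x) \neq H(\bar e,\bar n)$. By \eqref{ax-stable} they prove $x \leq \bar n$, and hence they prove $\delta(x)$, since $\forall x \leq \bar n\ \delta(x)$ is a true bounded sentence.

We can find this derivation effectively from $c$, within the finite language of $T$. Moreover, $\rho$ is an equation or a negated equation which is true of $c$, so $\sem{\rho}_c \leq \B_c$ uniformly. By the effective form of Proposition \ref{prop-sound},
\[\sem{\delta}_c \leq \sem{\textstyle\bigwedge T} \oplus \B_c \quad \text{uniformly in } c.\]
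This says that $\sem{\chi} \leq \sem{\bigwedge T}$. Finally, $\bigwedge T \to \mathrm{Con}(\mathrm{PA})$ is not derivable in IQC, by G\"odel's second incompleteness theorem.
\end{proof}

\end{document}
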